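\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathfrak d}

\begin{document}

\title[BV regularization for ultra-parabolic equations]{From $L^\infty$ to $BV$: the regularizing effect of heterogeneous ultra-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quasilinear convection-diffusion equations in $\R^d$ with diffusion in only $k<d$ directions and with a heterogeneous flux that need not be convex or genuinely nonlinear. Under a geometric condition on the flux, every bounded entropy solution has locally bounded variation, with a bound independent of the data. If $2k\geq d$, the condition holds for almost every polynomial perturbation of any analytic flux. For an analytic flux in a channel ($k=d-1$), it is necessary and sufficient for the conclusion to hold with all source terms. Equations with the structure of a Kolmogorov chain are covered for all $k$ and $d$. As a corollary, the solutions have strong traces on all interior Lipschitz hypersurfaces, and their entropy defect is concentrated on shocks.
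\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the interior regularity of bounded solutions to
\begin{equation}\label{eq}
\pa_tu+\Div f(z,u)=\sum_{i,j=1}^k\pa_{x_i}\big(b_{ij}(z,u)\pa_{x_j}u\big)+g(z,u),
\end{equation}
where $z=(t,x)$ ranges over an open set $\Omega\subset\R^{1+d}$ and $1\leq k<d$. We put $m=d-k$, write $x=(\bar x,\tilde x)\in\R^k\times\R^m$, and denote the gradient in $\bar x$ by $\bar\nabla$. For an open interval $I$ we assume:
\begin{itemize}
\item $f$, $b$ and $g$ are $C^\infty$ functions of $(z,\la)\in\Omega\times I$;
\item the matrix $b=[b_{ij}]_{i,j\leq k}$ is symmetric and positive definite.
\end{itemize}
We extend $b$ by zeros to a $d\times d$ matrix and put $F=\pa_\la f$. The symbols $\nabla_x$, $\Div_x$ and $\pa_\alpha$, applied to a function of $(z,\la)$, mean differentiation with $\la$ frozen. Equations with a second order term $\sum\pa^2_{x_ix_j}B_{ij}(z,u)$ take the form \eqref{eq} after a change of $f_1,\dots,f_k$. These components do not enter our hypotheses. Solutions are understood in the usual entropy sense, cf. \cite{CK,CP}.

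\begin{definition}
A measurable function $u$ with values in a compact subset of $I$ is an \emph{entropy solution} to \eqref{eq} if $\bar\nabla u\in L^2_{\rm loc}(\Omega)$ and, for every smooth convex $\eta$ and every smooth $q$ with $\pa_\la q=\eta'F$,
\begin{equation}\label{ent}
\begin{split}
\mu_\eta:={}&\pa_t\eta(u)+\Div q(z,u)-\Div\big(\eta'(u)b\bar\nabla u\big)+\eta''(u)\,b\bar\nabla u\cdot\bar\nabla u\\
&-\eta'(u)(g-\Div_xf)-\Div_xq\leq0\qquad\text{in }\mathcal D'(\Omega).
\end{split}
\end{equation}
\end{definition}

Our condition is expressed through the symbol of the kinetic transport operator,
\[
H(z,\la,\xi)=\xi_0+\sum_{i=1}^dF_i(z,\la)\xi_i,\qquad \xi\in\R^{1+d}.
\]

\begin{definition}\label{crit}
A point $z\in\Omega$ is \emph{critical} if there are $\xi\neq0$ with $\xi_1=\dots=\xi_k=0$, levels $\la_1,\dots,\la_a\in I$, and weights $\pi_i>0$ with sum one, such that
\begin{equation}\label{criteq}
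H(z,\la_i,\xi)=H_\la(z,\la_i,\xi)=0\quad(i\leq a),\qquad\sum_{i=1}^a\pi_i\,\nabla_{\bar x}H(z,\la_i,\xi)=0.
\end{equation}
A set $E\subset\R^{1+d}$ is \emph{thin} if for every $(t,\tilde x)$ the section $\{\bar x:(t,\bar x,\tilde x)\in E\}$ is Lebesgue null in $\R^k$.
\end{definition}

The main result, Theorem \ref{main}, states that \emph{if $F_{k+1},\dots,F_d$ are analytic and the critical points form a thin set, then every entropy solution belongs to $BV_{\rm loc}(\Omega)$.} The hypothesis is generic when $m\leq k$ (Theorem \ref{generic}) and sharp for flows in a channel (Theorem \ref{channel}). Solutions may contain shocks, so $BV$ cannot be replaced by $W^{1,1}$ (Example \ref{ex}).

Equations of type \eqref{eq} model transport in media where diffusion is negligible in some directions. The Graetz--Nusselt problem is the classical case: heat or a solute diffuses across a pipe and is convected along it, so that $k=2$ and $m=1$. Nonlinear versions are studied in \cite{Saz}. In porous media the flux is typically not convex.

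By Oleinik's estimate \cite{Ol}, a uniformly convex conservation law in one dimension turns bounded data into $BV$ solutions. For homogeneous conservation laws in several dimensions this never happens for all data \cite{GJ}. The same examples, taken independent of $\bar x$, solve homogeneous equations \eqref{eq} with $g=0$ and $m\geq2$. For degenerate parabolic equations $BV$ regularity is propagated \cite{VH}, but the smoothing given by velocity averaging is fractional \cite{LPT,TT}; see \cite{EKM} for heterogeneous conservation laws. The smoothness theorem of \cite{CPP} for a nonlinear Kolmogorov equation concerns solutions already known to be classical.

Much work has therefore gone into recovering individual properties of $BV$ functions without a $BV$ bound. Strong traces were obtained by Vasseur \cite{Vas} and Panov \cite{Pan}. The jump set was studied by De Lellis, Otto and Westdickenberg \cite{DOW}, whose work raised the question whether it carries the entropy defect. For heterogeneous ultra-parabolic equations, Aleksi\'c and Mitrovi\'c \cite{AM} obtained strong traces at $t=0$ under traceability conditions. These require non-degeneracy, or a change of variables that removes the heterogeneity.

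Here the heterogeneity is what produces the regularity. We show that if the variation of a solution is very large, then most of it must lie near critical points. On the other hand, the diffusion does not let it gather near a thin set. We use the dissipation of convex, one-homogeneous functions of the gradient, which underlies the estimates of \cite{VH}. We also pair a derivative with its commutator with the drift, an idea taken from hypocoercivity \cite{Vil}; see \cite{PR} for a version based on the maximum principle. Convexity of the flux is replaced by the following observation. The constant $1$ can be treated as an additional component of the gradient, and its multiplier may depend on $u$ at a cost controlled by the energy.

Our estimates are interior, so they do not address the trace at $t=0$. Unlike \cite{AM}, we do not allow $b$ to degenerate at isolated levels. For $m>k$ we treat Kolmogorov chains (Theorem \ref{chain}) and leave generic fluxes open.

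Section 2 reduces the problem to smooth viscous solutions and derives an identity for their gradients. Section 3 contains the two principal estimates, and Section 4 the regularity theorems. In Section 5 we deduce the statements on traces and discuss sharpness.

\section{Auxiliary results}

Let $Q_\rho=z_0+(-\rho r_0,\rho r_0)^{1+d}$ be concentric cubes with $\overline{Q_6}\subset\Omega$. Let $K_0\subset\operatorname{int}K$, where $K_0$ and $K$ are compact subintervals of $I$. We consider entropy solutions with values in $K_0$. Changing $g$ for $\la\notin K_0$, we may assume that on $\overline{Q_6}$ the function $g-\Div_xf$ is positive at $\min K$ and negative at $\max K$. Constants $C$ may depend on the coefficients, the cubes and $K$, but not on the solution or on $\eps$.

\begin{proposition}\label{approx}
An entropy solution with values in $K_0$ is the limit in $L^1(Q_3)$ of smooth functions $Q_3\to K$, each of which solves
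\begin{equation}\label{visc}
\pa_tu+\Div f(z,u)=\Div(A\nabla u)+g(z,u),\qquad A=b(z,u)+\eps\,{\rm Id},
\end{equation}
for some $\eps\in(0,1]$.
\end{proposition}

\begin{proof}
Let $u$ be the entropy solution. Extend the coefficients from $\overline{Q_5}\times K$ periodically in $x$, keeping the positivity of $b$ and the sign conditions. Take a smooth periodic function $u^\flat$ with values in $K_0$. Let $\Lambda=M\Lambda_0$, where $M>0$ and $\Lambda_0\geq0$ is smooth and periodic, vanishes on $Q_3$, and equals $1$ on $Q_5\setminus Q_4$. Let $v$ solve \eqref{visc} with the additional source $-\Lambda(v-u^\flat)$ and with a constant initial value in $K_0$. This uniformly parabolic problem has a smooth solution \cite[Ch.~V]{LSU}, with values in $K$ by the maximum principle.

We compare $u=u(z)$ and $v=v(\hat z)$ by doubling of variables. Hats denote evaluation at $(\hat z,v)$. Put $w=u-v$, $p=\bar\nabla u$ and $\hat p=\bar\nabla v$. Let $\psi=\varphi(z)\varrho(z-\hat z)$, where $0\leq\varphi\in C_c^\infty(Q_5)$ and $\varrho$ is a standard mollifier of width $\tau$. Put $\delta=\tau^{3/2}$. Choose a smooth even $\eta$ with $\eta(0)=0$, $0\leq\eta''\leq C/\delta$ and $\eta'=1$ on $[\delta,\infty)$. Define
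\[
(q,\beta)=\int_v^u\eta'(\la-v)(F,b)(z,\la)\,d\la,\qquad(\hat q,\hat\beta)=\int_u^v\eta'(\la-u)(F,b)(\hat z,\la)\,d\la.
\]
These four quantities are $O(|w|)$, and $|q-\hat q|+|\beta-\hat\beta|\leq C(\delta+\tau|w|)$. Add the entropy inequalities for $u$ and $v$. Since $bp$ does not depend on $\hat z$, nor $\hat b\hat p$ on $z$, we obtain
\begin{align*}
\iint\Big[&\big(\eta(w)\pa_t\varphi+q\cdot\nabla\varphi\big)\varrho+\varphi(q-\hat q)\cdot\nabla\varrho+C(|w|+\tau)\psi+\eps\eta(w)\Delta_{\hat x}\psi\\
&+\Lambda(\hat z)\eta'(w)\big(v-u^\flat(\hat z)\big)\psi\Big]\geq\iint(bp-\hat b\hat p)\cdot\big(\eta''(w)(p-\hat p)\psi+\eta'(w)\varrho\nabla\varphi\big).
\end{align*}
By ellipticity,
\[
\eta''(w)(bp-\hat b\hat p)\cdot(p-\hat p)\geq-C\eta''(w)|b-\hat b|^2|p|^2\geq-C\tau^{1/2}|p|^2.
\]
Moreover $\eta'(w)(bp-\hat b\hat p)$ is, up to $O(|w|)$, the sum of the total divergences of $\beta$ in $x$ and of $\hat\beta$ in $\hat x$. So the last term on the right equals
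\[
-\iint\big[\varrho\,\beta:D^2\varphi+(\beta-\hat\beta)\nabla\varphi\cdot\nabla\varrho+O(|w||\nabla\varphi|\varrho)\big].
\]
Finally, $\eta'(w)(v-u^\flat(\hat z))\leq-|w|+\delta+|u(z)-u^\flat(\hat z)|$. Using the $L^1$ continuity of translations of $u$, we arrive at
\[
0\leq\int|u-v|\big[\pa_t\varphi+C_0(\varphi+|\nabla\varphi|+|D^2\varphi|)-\Lambda\varphi\big]+\int\Lambda\varphi|u-u^\flat|+o(1)+C_\varphi\eps\tau^{-2}.
\]
Here $C_0$ does not depend on $\varphi$, $M$, $u^\flat$ or $\eps$, and $o(1)\to0$ as $\tau\to0$, uniformly in $\eps$.

Take $\varphi=e^{-(C_0+1)t}\zeta$ with $0\leq\zeta\in C_c^\infty(Q_5)$ and $\zeta=1$ on $Q_4$. On $Q_4$ the bracket is at most $-\varphi$. Outside $Q_4$ its positive part tends to zero in $L^1$ as $M\to\infty$, because the derivatives of $\zeta$ vanish a.e. on $\{\zeta=0\}$. Choosing in turn $M$, $u^\flat$, $\tau$ and $\eps$, we make $\|u-v\|_{L^1(Q_4)}$ arbitrarily small.
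\end{proof}

Until the end of Section 3, $u:Q_3\to K$ is a smooth solution to \eqref{visc}. Multiplying the equation by $u$ times the square of a cut-off function, we get
\begin{equation}\label{energy}
\int_{Q_2}e\leq C,\qquad e:=A\nabla u\cdot\nabla u\geq C^{-1}|\bar\nabla u|^2.
\end{equation}
Let $G=(G_*,G_0,\dots,G_d)$, where $G_*=1$, $G_0=\pa_tu$ and $G_i=\pa_{x_i}u$. Put
\[
\mathcal Lw=\pa_tw+\Div(cw-A\nabla w),\qquad c=F-b_\la\nabla u.
\]
Differentiating \eqref{visc}, and computing $\mathcal L1=\Div c$, we find $\mathcal LG_\alpha=S_\alpha+\Div R_\alpha$ for all indices $\alpha$, where
\begin{equation}\label{SR}
\begin{aligned}
S_*&=H_\la(z,u,\nabla_zu)+O(1),&R_*&=-b_\la\nabla u,\\
S_\alpha&=-(\pa_\alpha H)(z,u,\nabla_zu)+O(1+|G_\alpha|),\qquad&R_\alpha&=(\pa_\alpha b)\nabla u\quad(\alpha\neq*).
\end{aligned}
\end{equation}
Each $R_\alpha$ has only $\bar x$-components and is $O(|\bar\nabla u|)$.

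\subsection{Scaling of the gradient}

Fix $\ell$ with $k\leq\ell\leq d$ and split $G$ into
\[
G'=(G_*,G_1,\dots,G_\ell),\qquad G''=(G_0,0,\dots,0,G_{\ell+1},\dots,G_d)\in\R^{1+d}.
\]
For $\theta\in(0,1]$, let $Z$ be the vector with $Z'=G'/\theta$ and $Z''=G''$. Then $\mathcal LZ_\alpha=S^\theta_\alpha+\Div R^\theta_\alpha$, where $S^\theta$ and $R^\theta$ are rescaled in the same way. Summing over repeated Greek indices, put
\[
N=|Z|,\qquad n=Z/N,\qquad\D=N\,A\nabla n_\alpha\cdot\nabla n_\alpha.
\]
Since $\ell\geq k$, we have
\begin{equation}\label{elem}
N\geq\max\{|G|,\theta^{-1}\},\qquad|R^\theta|\leq CN,\qquad|\nabla n_\beta\cdot R^\theta_\alpha|\leq C\sqrt{N\D}.
\end{equation}

\begin{lemma}
Let $\Phi(z,\la,Z)$ be of class $C^2$ for $Z\neq0$, positively homogeneous of degree one in $Z$, and compactly supported in $z\in Q_2$. Write $\Phi_\alpha=\pa\Phi/\pa Z_\alpha$ and $\omega(z)=\Phi_\la(z,u(z),Z(z))$. Then
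\begin{equation}\label{id}
\begin{split}
\int\Big[\Phi_\alpha S^\theta_\alpha+A:D_x^2\Phi+\pa_t\Phi&+(F+\Div_xb)\cdot\nabla_x\Phi-\nabla_x\Phi_\alpha\cdot R^\theta_\alpha\Big]\\
&=\int\Phi_{\alpha\beta}\nabla Z_\beta\cdot(A\nabla Z_\alpha+R^\theta_\alpha)+T,
\end{split}
\end{equation}
where all derivatives of $\Phi$ are partial derivatives, and
\[
T=\int\Big[2A(\nabla\omega-\nabla_x\Phi_\la)\cdot\nabla u-\Phi_{\la\la}e+\Phi_{\alpha\la}R^\theta_\alpha\cdot\nabla u+\omega\,(b_\la\nabla u\cdot\nabla u-g+\Div_xf)\Big].
\]
\end{lemma}

\begin{proof}
Multiply the equation for $Z_\alpha$ by $\Phi_\alpha$ and integrate. Since $Z_\alpha\Phi_\alpha=\Phi$,
\begin{align*}
\int\big[\Phi_\alpha S^\theta_\alpha+\pa_t\Phi&+c\cdot\nabla_x\Phi+\omega(\pa_tu+c\cdot\nabla u)\big]\\
&=\int\big(\Phi_{\alpha\beta}\nabla Z_\beta+\Phi_{\alpha\la}\nabla u+\nabla_x\Phi_\alpha\big)\cdot(A\nabla Z_\alpha+R^\theta_\alpha).
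\end{align*}
The total divergence of $A\nabla_x\Phi$ has integral zero, so
\[
\int\nabla_x\Phi_\alpha\cdot A\nabla Z_\alpha=-\int\big[A:D_x^2\Phi+(\Div_xb+b_\la\nabla u)\cdot\nabla_x\Phi+A\nabla_x\Phi_\la\cdot\nabla u\big].
\]
After substitution, the two terms $b_\la\nabla u\cdot\nabla_x\Phi$ cancel. It remains to insert
\begin{align*}
\Phi_{\alpha\la}\nabla Z_\alpha&=\nabla\omega-\Phi_{\la\la}\nabla u-\nabla_x\Phi_\la,\\
\pa_tu+c\cdot\nabla u&=\Div(A\nabla u)-b_\la\nabla u\cdot\nabla u+g-\Div_xf,
\end{align*}
and to integrate by parts.
\end{proof}

The Hessian $(\Phi_{\alpha\beta})$ is homogeneous of degree $-1$ and annihilates $Z$. Hence the integrand on the right of \eqref{id} equals
\begin{equation}\label{hess}
\Phi_{\alpha\beta}(z,u,n)\,\nabla n_\beta\cdot(NA\nabla n_\alpha+R^\theta_\alpha)=O\big(|D_Z^2\Phi(z,u,n)|\,(N+\D)\big).
\end{equation}

From now on $1\leq\rho<\rho+s\leq2$, and
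\[
X=X(\rho+s)=\int_{Q_{\rho+s}}|G|,\qquad Y=Y(\rho+s)=\int_{Q_{\rho+s}}|G'|.
\]
Note that $|Q_1|\leq Y\leq X$.

\begin{lemma}\label{diss}
We have $\displaystyle\int_{Q_{\rho+s/2}}(N+\D)\leq Cs^{-2}(X+\theta^{-2}Y)$.
\end{lemma}

\begin{proof}
Take $\Phi=\zeta|Z|$, where $\zeta$ is a cut-off function between $Q_{\rho+s/2}$ and $Q_{\rho+s}$. Then $T=0$, and by \eqref{elem} the right side of \eqref{id} is at least $\int\zeta(\D/2-CN)$. Since $|n'|\leq|G'|/(\theta|G|)$ and $|S|\leq C|G|$, we have $|n_\alpha S^\theta_\alpha|\leq C(|G|+\theta^{-2}|G'|)$. The other terms on the left are $O(s^{-2}N)$, and $N\leq|G|+\theta^{-1}|G'|$.
\end{proof}

\section{Gradient estimates in the viscous case}

Let $\mathbb S_\ell$ be the set of unit vectors $\xi\in\R^{1+d}$ with $\xi_1=\dots=\xi_\ell=0$, and let $\nabla_\ell=(\pa_1,\dots,\pa_\ell)$. For $\xi\in\mathbb S_\ell$ define
\begin{equation}\label{defd}
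\dd_\ell(z,\xi)=\max_{v\in\R^\ell,\,|v|\leq1}\ \min_{\la\in K}\ \big(H^2+H_\la^2+v\cdot\nabla_\ell H\big)(z,\la,\xi).
\end{equation}
This function is continuous and nonnegative. Along the solution we put $\xi=G''/|G''|$, with an arbitrary value where $G''=0$. The first estimate says that if $Y\ll X$, then most of the variation lies where $\dd_\ell$ is small. It needs no structural assumption on the flux.

\begin{proposition}\label{key}
We have $\displaystyle\int_{Q_\rho}|G''|\,\dd_\ell(z,\xi)\leq Cs^{-4}X^{5/6}Y^{1/6}$.
\end{proposition}

\begin{proof}
Put $\theta=(Y/X)^{1/2}$ and $\kappa=\theta^{1/3}$, so that $\theta X=Y/\theta\geq|Q_1|$. Let $\zeta$ be a cut-off function between $Q_\rho$ and $Q_{\rho+s/2}$. All integrals are taken over the latter cube. By Lemma \ref{diss},
\begin{equation}\label{ND}
\int(N+\D)\leq Cs^{-2}X.
\end{equation}
Let $\chi(Z)$ be smooth for $Z\neq0$ and homogeneous of degree zero, with $\chi=1$ for $|Z'|\leq|Z''|$ and $\chi=0$ for $|Z'|\geq2|Z''|$. Outside the set $\mathcal G=\{|G'|<\theta|G''|\}$ we have $|G|\leq2|G'|/\theta$. Therefore
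\begin{equation}\label{bad}
\int_{\mathcal G^c}|G|+\int|G'|\leq3\theta X.
\end{equation}

\emph{Step 1.} Let $\omega=\zeta\,h(z,u,n)$, where $h$ is a fixed smooth function. By \eqref{elem}, $A\nabla n_\alpha\cdot\nabla n_\alpha\leq\theta\D$. So \eqref{energy} and \eqref{ND} give
\begin{equation}\label{omega}
\int|A\nabla\omega\cdot\nabla u|\leq C\int\big(s^{-1}(1+e)+\theta\D\big)\leq Cs^{-2}\theta X.
\end{equation}
Equation \eqref{visc} reads $H(z,u,\nabla_zu)=\Div(A\nabla u)+O(1)$. Multiply it by $\zeta\chi H(z,u,\xi)$, which has the above form. From \eqref{omega} and \eqref{bad},
\begin{equation}\label{H2}
\int\zeta|G''|\,H(z,u,\xi)^2\leq Cs^{-2}\theta X.
\end{equation}

\emph{Step 2.} Choose maximizers in \eqref{defd} at the points of a $\kappa$-net of $\overline{Q_2}\times\mathbb S_\ell$, and join them by a partition of unity at scale $\kappa$. The expression in \eqref{defd} is affine in $v$ and Lipschitz in $(z,\xi)$. We thus obtain a smooth function $v(z,\xi)$ with $|v|\leq1$, $\|v\|_{C^2}\leq C\kappa^{-2}$ and
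\begin{equation}\label{sel}
\big(H^2+H_\la^2+v\cdot\nabla_\ell H\big)(z,\la,\xi)\geq\dd_\ell(z,\xi)-C\kappa\qquad\text{for all }\la\in K.
\end{equation}

\emph{Step 3.} We apply \eqref{id} to $\Phi=\theta\zeta\Psi$, where, with $\xi=Z''/|Z''|$,
\[
\Psi(z,\la,Z)=\chi(Z)\Big(Z_*H_\la(z,\la,\xi)-\sum_{i=1}^\ell Z_i\,v_i(z,\xi)\Big).
\]
On $|Z|=1$ the derivatives of $\Psi$ of order at most two are $O(\kappa^{-2})$. By \eqref{elem}, \eqref{hess} and \eqref{ND}, all terms in \eqref{id} other than $\int\Phi_\alpha S^\theta_\alpha$ and $T$ are $O(s^{-4}\kappa^{-2}\theta X)$.

To estimate $T$, note that only the coefficient of $Z_*$ depends on $\la$, and that $\theta Z_*=1$ along the solution. Thus $\omega=\zeta\chi H_{\la\la}(z,u,\xi)$ is bounded and satisfies \eqref{omega}. Also
\[
|\Phi_{\la\la}|\leq C,\qquad|\nabla_x\Phi_\la|\leq Cs^{-1},\qquad|\Phi_{\alpha\la}R^\theta_\alpha|\leq C\theta|R^\theta|\leq C|\bar\nabla u|,
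\]
and $R^\theta_\alpha$ has only $\bar x$-components. By \eqref{energy}, $|T|\leq Cs^{-2}\theta X$.

On $\mathcal G$ we have $\Psi_*=H_\la(z,u,\xi)$ and $\Psi_i=-v_i$ for $1\leq i\leq\ell$. By \eqref{SR},
\[
\theta\Psi_\alpha S^\theta_\alpha=|G''|\big(H_\la^2+v\cdot\nabla_\ell H\big)(z,u,\xi)+O\big(|G'|+\theta\kappa^{-2}|G|\big)\qquad\text{on }\mathcal G.
\]
Off $\mathcal G$, the left side and the first term on the right are $O(\kappa^{-2}|G|)$. In view of \eqref{bad},
\[
\int\zeta|G''|\big(H_\la^2+v\cdot\nabla_\ell H\big)(z,u,\xi)\leq Cs^{-4}\kappa^{-2}\theta X.
\]
Add \eqref{H2} and use \eqref{sel}. The assertion follows, since $\kappa^{-2}\theta=\kappa=(Y/X)^{1/6}$.
\end{proof}

The second estimate prevents the variation from gathering near thin sets. We use standard facts on globally subanalytic sets and functions: cell decomposition, definable choice, the {\L}ojasiewicz inequality, and the polynomial growth of such functions of one variable. All of them can be found in \cite{DM}.

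\begin{proposition}\label{thin}
For every thin compact subanalytic set $E$ there are $C,\gamma>0$ such that
\[
\int_{Q_\rho\cap\{\dist(\cdot,E)<\delta\}}|G|\leq Cs^{-4}\delta^\gamma X,\qquad0<\delta\leq1.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $1\leq i\leq k$ and $P=x_i-\psi$, where $\psi\in C^2(\R^{1+d})$ does not depend on $x_i$. Put $B=1+\|\psi\|_{C^2}$. We claim that
\begin{equation}\label{slab}
\int_{Q_\rho\cap\{|P|\leq\delta\}}|G|\leq Cs^{-4}B\delta X,\qquad0<\delta\leq1.
\end{equation}
Take $\theta=1$, the cut-off function $\zeta$ of the preceding proof, and $\Phi=\zeta\sqrt{\delta^2+P^2}\,|Z|$. Then $T=0$. Since $\pa_iP=1$, we have $A\nabla P\cdot\nabla P\geq C^{-1}$, and so
\[
A:D_x^2\Phi\geq\big(C^{-1}\zeta\,\delta^2(\delta^2+P^2)^{-3/2}-Cs^{-2}B\big)|G|.
\]
All other integrands in \eqref{id} are $O(s^{-1}B(N+\D))$. Lemma \ref{diss} gives \eqref{slab}.

\emph{Step 2.} We use induction on $\dim E$, the empty set being trivial. It suffices to consider small $\delta$. Decompose $E$ into finitely many $C^2$ cells, with the coordinates ordered as $(t,\tilde x,\bar x)$. A cell $M$ is a graph over an open set $U$ in the space of its free coordinates. If $x_1,\dots,x_k$ were all free, $M$ would have an open section. Hence $x_i=\psi$ on $M$ for some $i\in\{1,\dots,k\}$ and some globally subanalytic $\psi\in C^2(U)$.

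Let $E'$ be the closure of $\overline M\setminus M$. It is a compact subanalytic subset of $E$ of smaller dimension, so it satisfies the assertion with some exponent $\gamma'$. The set $M_\kappa=\{z\in M:\dist(z,E')\geq\kappa\}$ is compact, and so is its projection $U_\kappa\subset U$. By polynomial growth, the distance from $U_\kappa$ to $\pa U$ is at least a power of $\kappa$ for small $\kappa$. Likewise, the $C^2$ norm of $\psi$ within half that distance of $U_\kappa$ is at most a power of $1/\kappa$. Cutting off, we find $\psi_\kappa$ that equals $\psi$ on $U_\kappa$ and has $\|\psi_\kappa\|_{C^2}\leq\kappa^{-p}$, with $p\geq1$ fixed.

The $\delta$-neighborhood of $M$ is contained in
\[
\{\dist(\cdot,E')<\kappa+\delta\}\cup\{|x_i-\psi_\kappa|\leq C\kappa^{-p}\delta\}.
\]
The integral of $|G|$ over its part in $Q_\rho$ is therefore at most $Cs^{-4}((\kappa+\delta)^{\gamma'}+\kappa^{-2p}\delta)X$. Take $\kappa=\delta^{1/(4p)}$ and sum over the cells.
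\end{proof}

\section{The ultra-parabolic case; proof of the main theorem}

We first give a quantitative condition, which makes sense for smooth fluxes.

\begin{definition}
The flux satisfies the \emph{shear condition} if the following holds for every closed cube $Q\subset\Omega$ and every compact interval $K\subset I$. There are integers $k=d_0<\dots<d_r=d$, constants $C,p>0$, and a thin compact subanalytic set $E$, possibly empty, such that for $0\leq j<r$
\begin{equation}\label{shear}
\Big(\min\{1,\dist(z,E)\}\,\big|(\xi_{d_j+1},\dots,\xi_{d_{j+1}})\big|\Big)^p\leq C\,\dd_{d_j}(z,\xi),\qquad z\in Q,\ \xi\in\mathbb S_{d_j}.
\end{equation}
\end{definition}

\begin{theorem}\label{general}
Under the shear condition, every entropy solution to \eqref{eq} belongs to $BV_{\rm loc}(\Omega)$. If it takes values in a compact interval $K_0\subset I$, its variation on $\Omega'\Subset\Omega$ is bounded by a constant depending only on $K_0$, $\Omega'$, $\Omega$ and the coefficients.
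\end{theorem}

\begin{proof}
By Proposition \ref{approx} and lower semicontinuity of the variation, it suffices to prove $X(1)\leq C$ for smooth solutions $u:Q_3\to K$ to \eqref{visc}. We use \eqref{shear} with $Q=\overline{Q_2}$. Call a function $w\geq0$, associated with each such solution, \emph{subordinate} if there are $C$ and $\gamma\in(0,1)$ with
\[
\int_{Q_\rho}w\leq Cs^{-C}X(\rho+s)^{1-\gamma}
\]
for all these solutions and all $1\leq\rho<\rho+s\leq2$.

For $\ell=k$ the function $|G'|$ is subordinate by \eqref{energy}. Suppose that it is subordinate for $\ell=d_j$. Proposition \ref{key}, with $s/2$ in place of $s$, shows that $|G''|\dd_\ell(z,\xi)$ is subordinate. If $j<r$, then \eqref{shear} gives, for $0<\kappa\leq1$,
\[
|(G_{\ell+1},\dots,G_{d_{j+1}})|\leq\kappa|G|+|G|\,\mathbf 1_{\{\dist(\cdot,E)<\kappa\}}+C\kappa^{-2p}|G''|\,\dd_\ell(z,\xi).
\]
Integrate, apply Proposition \ref{thin}, and let $\kappa$ be a sufficiently small positive power of $|Q_1|/X(\rho+s)$. It follows that $|G'|$ is subordinate for $\ell=d_{j+1}$.

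By induction, $|G'|$ and $|G''|\dd_d$ are subordinate for $\ell=d$. On $\mathbb S_d$ we have $H^2=1$, so $\dd_d\geq1$. Hence $|G|$ is subordinate:
\[
X(\rho)\leq Cs^{-C}X(\rho+s)^{1-\gamma}.
\]
With $\rho_i=2-2^{-i}$ this gives $\log X(\rho_i)\leq C(i+1)+(1-\gamma)\log X(\rho_{i+1})$. Since $X(2)$ is finite, iteration yields $\log X(1)\leq C\sum_{i\geq0}(i+1)(1-\gamma)^i$.
\end{proof}

\begin{theorem}\label{main}
Let $F_{k+1},\dots,F_d$ be real analytic on $\Omega\times I$, and let the set of critical points be thin. Then every entropy solution to \eqref{eq} belongs to $BV_{\rm loc}(\Omega)$, with the uniform bound of Theorem \ref{general}.
\end{theorem}

\begin{proof}
Fix $Q$ and $K$. The function $\dd_k$ is continuous and subanalytic on $Q\times\mathbb S_k$. The projection $E$ of its zero set to $Q$ is compact and subanalytic. The {\L}ojasiewicz inequality gives \eqref{shear} with $r=1$. It remains to show that the points of $E$ are critical, so that $E$ is thin.

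Let $z$ be non-critical and $\xi\in\mathbb S_k$. The set $K_1=\{\la\in K:H=H_\la=0\}$ is compact, and $0$ is not in the convex hull of $\{\nabla_{\bar x}H(z,\la,\xi):\la\in K_1\}$. Hence some unit vector $v$ satisfies $v\cdot\nabla_{\bar x}H>0$ on $K_1$. For small $\tau>0$ we then have $H^2+H_\la^2+\tau v\cdot\nabla_{\bar x}H>0$ on all of $K$. Thus $\dd_k(z,\xi)>0$.
\end{proof}

We now show that the hypothesis is generic when at least half of the directions are diffusive.

\begin{theorem}\label{generic}
Let $m\leq k$ and let $\tilde F=(F_{k+1},\dots,F_d)$ be real analytic. Let $\mathcal P$ be the space of $\R^m$-valued polynomials in $(\bar x,\la)$ of degree at most $2(k+1)(m+2)$. For Lebesgue almost every $P\in\mathcal P$, the hypothesis of Theorem \ref{main} holds with $\tilde F+P$ in place of $\tilde F$.
\end{theorem}

\begin{proof}
By Carath\'eodory's theorem, we may assume in Definition \ref{crit} that $a\leq k+1$ and that the $\la_i$ are distinct. Since $H=0$, the vector $\tilde\xi=(\xi_{k+1},\dots,\xi_d)$ is nonzero, and we normalize it to unit length. For fixed $(t,\tilde x)$, system \eqref{criteq} consists of $k+2a$ equations for the $k+m+2a-1$ unknowns $(\bar x,\xi,\la_i,\pi_i)$.

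Consider $L=m+2$ such systems, with a common variable $(t,\tilde x)\in\R^{m+1}$ and pairwise distinct points $\bar x^1,\dots,\bar x^L$. There are finitely many choices of the numbers $a$. The equations involve the first order jets of $P$ at no more than $L(k+1)$ distinct points of $\R^{k+1}$. By Hermite interpolation these jets can be prescribed arbitrarily within $\mathcal P$. Since $\tilde\xi\neq0$ and $\pi_1>0$ in each system, the derivative of the equations with respect to $P$ is surjective. By parametric transversality, for almost every $P$ the solution set is empty or a manifold of dimension
\[
m+1+L(m-1)=Lm-1<Lk.
\]
Its image under the projection to $(\bar x^1,\dots,\bar x^L)\in\R^{Lk}$ is therefore null.

Suppose that some section of the set of critical points had positive measure. The $L$-tuples of distinct points of this section would form a set of positive measure in $\R^{Lk}$, covered by finitely many such images. This is impossible.
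\end{proof}

For equations with the structure of a Kolmogorov chain, one diffusive direction can suffice in any dimension, and analyticity is not needed.

\begin{theorem}\label{chain}
Split $x=(x^0,\dots,x^r)$ and $F=(F^0,\dots,F^r)$ into corresponding blocks, with $x^0=\bar x$. Assume that for $1\leq j\leq r$:
\begin{itemize}
\item $F^j$ does not depend on $x^0,\dots,x^{j-2}$;
\item for each $z$, every matrix in the convex hull of $\{D_{x^{j-1}}F^j(z,\la):\la\in I\}$ is surjective.
\end{itemize}
Then the shear condition holds, and so does the conclusion of Theorem \ref{general}.
\end{theorem}

\begin{proof}
Let $d_j$ be the dimension of $(x^0,\dots,x^j)$. For $j<r$ and $\xi\in\mathbb S_{d_j}$ we have $\nabla_{x^j}H=(D_{x^j}F^{j+1})^\top\xi^{j+1}$, where $\xi^{j+1}$ is the corresponding block of $\xi$. Restricting $v$ in \eqref{defd} to the block $x^j$, we obtain
\[
\dd_{d_j}(z,\xi)\geq\dist\big(0,\operatorname{conv}\{\nabla_{x^j}H(z,\la,\xi):\la\in K\}\big)\geq C^{-1}|\xi^{j+1}|,
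\]
the last step by compactness. This is \eqref{shear} with $E=\emptyset$ and $p=1$.
\end{proof}

\section{Strong traces and flows in a channel}

The next statement applies, in particular, in the settings of Theorems \ref{main}, \ref{generic} and \ref{chain}. We refer to \cite{AFP} for the fine properties of $BV$ functions.

\begin{theorem}
Let the shear condition hold and let $u$ be an entropy solution. Then $u$ has strong one-sided traces on every Lipschitz hypersurface in $\Omega$. If $\Omega=(0,t_1)\times U$, then $u\in C((0,t_1);L^1_{\rm loc}(U))$. The normal $\nu=(\nu_t,\nu_x)$ to the jump set $J_u$ satisfies $\nu_1=\dots=\nu_k=0$ $\mathcal H^d$-a.e., and the entropy defect \eqref{ent} is given by the traces $u^\pm$:
\[
\mu_\eta=\Big[\big(\eta(u^+)-\eta(u^-)\big)\nu_t+\big(q(z,u^+)-q(z,u^-)\big)\cdot\nu_x\Big]\,\mathcal H^d\llcorner J_u.
\]
\end{theorem}

\begin{proof}
The traces exist because $u\in BV_{\rm loc}$. The two traces on a hyperplane $t={\rm const}$ agree, since the equation makes $u$ weakly continuous in time. The assertion on $\nu$ follows from $\bar\nabla u\in L^2_{\rm loc}$.

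By \eqref{eq}, $\sigma=\Div(b\bar\nabla u)$ is a measure, locally dominated by a multiple of $|Du|+dz$. So it vanishes on $\mathcal H^d$-null sets. Let $\varrho$ be any mollifier, not necessarily symmetric. The mollifications $u_\delta$ of $u$ converge $\mathcal H^d$-a.e. to a function $u^\varrho$. Off $J_u$ this is the approximate limit $\tilde u$ of $u$. On $J_u$ it is a convex combination of $u^\pm$, whose weights are the masses of $\varrho$ on the two sides of $\nu^\perp$. Since $\bar\nabla u_\delta\to\bar\nabla u$ in $L^2_{\rm loc}$, we may pass to the limit in the product rule and get
\[
\Div\big(\eta'(u)b\bar\nabla u\big)-\eta''(u)\,b\bar\nabla u\cdot\bar\nabla u=\eta'(u^\varrho)\,\sigma.
\]
Taking $\eta=\la^2/2$ shows that $u^\varrho\sigma$ does not depend on $\varrho$. Use mollifiers supported close to each of the $2(d+1)$ signed coordinate vectors. At each jump point one of them gives $u^+$ and another gives $u^-$. Hence $|\sigma|(J_u)=0$, and $\mu_\eta\llcorner J_u$ is as stated. Off $J_u$, the chain rule in $BV$ gives $\mu_\eta=\eta'(\tilde u)\big(\pa_tu+\Div f(z,u)-g-\sigma\big)=0$.
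\end{proof}

We turn to a channel $\R_t\times U\times\R$, where $U\subset\R^k$ is open and $m=1$. Suppose that the axial flux $f_d$ depends only on $(\bar x,\la)$. A \emph{critical graph} is an analytic function $\Gamma:V\to I$, defined on a ball $V\subset U$, such that
\[
F_d(\bar x,\Gamma(\bar x))\ \text{is constant}\qquad\text{and}\qquad\pa_\la F_d(\bar x,\Gamma(\bar x))=0\quad\text{on }V.
\]

\begin{theorem}\label{channel}
Let $F_d$ be real analytic on $U\times I$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is no critical graph.
\item[(ii)] The set of critical points is thin.
\item[(iii)] For all $f_1,\dots,f_k$, $b$ and $g$ as in Section 1, every entropy solution in any open subset of the channel has locally bounded variation.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (ii) implies (iii).

Suppose that (ii) fails. Criticality depends only on $\bar x$. For some compact interval $K\subset I$ and some $a$, the points that are critical with $a$ levels in $K$ form a subanalytic set of positive measure, which has interior points. Normalize $\xi_d=1$. By definable choice and analytic cell decomposition, on some ball $V$ we can choose $\xi_0$, $\la_i$ and $\pi_i$ in \eqref{criteq} as analytic functions of $\bar x$. Differentiate the identity $\xi_0+F_d(\bar x,\la_i)=0$. Since $\pa_\la F_d(\bar x,\la_i)=0$, we get $(\nabla_{\bar x}F_d)(\bar x,\la_i)=-\bar\nabla\xi_0$ for every $i$. The last equation in \eqref{criteq} now says that $\xi_0$ is constant. So $\la_1$ is a critical graph, and (i) implies (ii).

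Finally, let $\Gamma$ be a critical graph, on which $F_d=c_0$. Factoring out the generic order of vanishing along the graph, we can write, near one of its points,
\[
F_d(\bar x,\la)=c_0+c_1W(\bar x,\la)^p,\qquad c_1\in\{0,\pm1\},
\]
with an integer $p\geq2$ and an analytic $W$ such that $W(\bar x,\Gamma(\bar x))=0$ and $W_\la>0$. Let $\la=\Upsilon(\bar x,w)$ be the inverse of $w=W(\bar x,\la)$. Take $f_1=\dots=f_k=0$, $b={\rm Id}$, and a smooth $g$ equal to $-(\Delta_{\bar x}\Upsilon)(\bar x,W(\bar x,\la))$ near that point. Then $u=\Upsilon(\bar x,w(t,x_d))$ solves \eqref{eq} classically, for $\bar x$ in a small ball, whenever $w$ is a small smooth solution to
\[
\pa_tw+(c_0+c_1w^p)\pa_yw=0.
\]

Let $0\neq\psi\in C_c^\infty(0,1)$ and $y_j=\sum_{i>j}i^{-2}$. For a large fixed $j_0$ consider the data
\[
w_0^l(y)=\sum_{j=j_0}^{l}j^{-1}\psi\big(j^2(y-y_j)\big).
\]
The summands have disjoint supports. Since $p\geq2$, the functions $(w_0^l)^p$ are Lipschitz uniformly in $l$. The method of characteristics therefore gives smooth solutions $w^l$ on a common time interval. Each bump evolves independently, keeps its height, and has a support moving with speed $c_0$. So $w^l$ converges uniformly, and so do the corresponding $u^l$ and $\bar\nabla u^l$. The limit is an entropy solution. Its variation in $x_d$ over a bounded interval is infinite for each $(t,\bar x)$, because $\sum j^{-1}=\infty$. Thus (iii) implies (i).
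\end{proof}

\begin{example}\label{ex}
Consider the nonlinear Graetz--Nusselt equation
\[
\pa_tu+V(\bar x)\,\pa_{x_d}\phi(u)=\Delta_{\bar x}u,
\]
where $V$ is analytic and not constant on a connected cross-section. Let $\phi$ be analytic, with $\phi'$ and $\phi''$ having no common zero. This allows any number of inflection points and includes the Buckley--Leverett flux $u^2/(u^2+(1-u)^2)$. On a critical graph we would have $\phi''(\Gamma)=0$. Then $\phi'(\Gamma)$ would be a nonzero constant, and $V$ would be constant. Hence all entropy solutions have locally bounded variation.

Next, for an arbitrary smooth $f:\R\to\R^d$, the equation
\[
\pa_tu+\Div f(u)+\sum_{i=2}^dx_{i-1}\pa_{x_i}u=\pa^2_{x_1}u
\]
falls under Theorem \ref{chain}. For $d=2$ and $f=(0,u^2/2)$ it has the entropy solutions $u=w(t,x_2)-x_1$, where $w$ is any entropy solution to the inviscid Burgers equation. Shocks therefore do occur under our hypotheses.
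\end{example}

\end{document}
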